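\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Hopf-Galois Structures and Fixed Vectors]
{Counting Hopf-Galois Structures of Degree $pq$ by Fixed Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q$ and $p=2q+1$ be odd primes. Byott and Martin-Lyons classified the
Hopf-Galois structures on separable field extensions of degree $pq$. We give a
short proof of their classification, in which the structures of both types are
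counted at once, as the fixed vectors in a space of functions on the $q$th
roots of unity in $\F_p$. The count is valid whenever $q$ divides $p-1$. It
also corrects one entry in their tables.
\end{abstract}

\maketitle

\section{Introduction}

Hopf-Galois structures go back to Chase and Sweedler \cite{CS}. For a separable
extension $L/K$ with normal closure $E$, Greither and Pareigis \cite{GP} turned
their enumeration into a question about the permutation group $G=\Gal(E/K)$:
which regular permutation groups $N$ does it normalise? The isomorphism class
of $N$ is the {\em type} of the corresponding structure.

Let $[L:K]=pq$, where $p$, $q$ are primes and $q \mid p-1$. There are then two
types, cyclic and non-abelian. Byott \cite{pq} dealt with Galois extensions,
and Crespo and Salguero \cite{CrS} with separable extensions of degree $2p$.
The main result of Byott and Martin-Lyons \cite[Theorems 4.4, 4.16, 4.18]{BML}
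covers separable extensions with $q$ odd and $p=2q+1$. It lists the groups $G$
which occur for each type, gives the number of structures for each $G$, decides
which extensions are almost classically Galois, and shows that exactly six
groups occur for both types. The proof finds the individual transitive
subgroups of the two holomorphs, sorts them into isomorphism classes, computes
for each class the automorphisms preserving a point stabiliser, and then
applies the counting formula of \cite{unique}. Darlington \cite{Dar} follows
the same plan for arbitrary odd primes $p$ and $q$.

Our aim is to prove the result of \cite{BML} with much less calculation. We
place both holomorphs in one group $V \rtimes T$, where $V$ is an $\F_p$-space
of dimension $q$ and $|T|$ is prime to $p$. After $G$ has been put in a
standard form, every regular group which it normalises is, up to taking
opposites, a $V$-conjugate of one of $q$ explicit groups $N_k$. The conjugates
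normalised by $G$ correspond to the fixed vectors in a quotient of $V$, and
these can be read off from a basis of eigenvectors. This gives a single formula
for all $G$ and both types (Theorem \ref{count}). We need neither the
automorphisms of $G$, nor the number of its copies in a holomorph, nor the
formula of \cite{unique}. The classification follows in Theorems
\ref{cyclic}, \ref{metacyclic} and \ref{both}. It agrees with \cite{BML} except
for one number, which should be $2$ rather than $2p$ (Remark
\ref{correction}).

Several ingredients come from earlier work. For Galois extensions of degree
$mp$ with $p>m$, Kohl \cite{Kohl} works in the normaliser of a Sylow
$p$-subgroup, using affine coordinates, linear characters and opposite groups,
and so recovers \cite{pq}. Our $V \rtimes T$ is a subgroup of his normaliser.
Truman \cite{Tru} likewise uses opposites to shorten the classification of skew
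braces of order $pq$. The splitting of the non-abelian holomorph over its Sylow
$p$-subgroup, the two eigenlines in Lemma \ref{lines}, and the use of
conjugation actions to tell the groups apart are all found in \cite{BML}; we
prove what we need of these. Our contribution is the reduction of the whole
enumeration, for normal and non-normal extensions alike, to one calculation of
fixed vectors. References to \cite{BML} and \cite{Dar} are to the arXiv
versions.

\section{Preliminaries}

Let $L/K$ be a finite separable extension with normal closure $E$, and let $X$
be the set of $K$-embeddings $L \to E$. We regard $G=\Gal(E/K)$ as a transitive
subgroup of $\Perm(X)$. The only result from Hopf-Galois theory which we use is
the following.

\begin{theorem}[\cite{GP}] \label{GP}
The Hopf-Galois structures on $L/K$ are in bijection with the regular subgroups
$N$ of $\Perm(X)$ normalised by $G$.
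\end{theorem}

If $G$ normalises the regular subgroup $N$, we say that $G$ is {\em realised}
by a structure of type $N$. The extension is {\em almost classically Galois} if
a point stabiliser has a normal complement in $G$, that is, if $G$ has a
regular normal subgroup. Two subgroups of $\Perm(X)$ are isomorphic as
permutation groups when they are conjugate in $\Perm(X)$.

Given a regular subgroup $N$, we may identify $X$ with $N$ so that $N$ acts by
left translations. In particular, isomorphic regular subgroups are conjugate.
The normaliser of $N$ in $\Perm(X)$ is the holomorph
$\Hol(N) \cong N \rtimes \Aut(N)$. The centraliser of $N$ is the group
$N^\opp$ of right translations. This is a regular subgroup isomorphic to $N$,
and
$$ (N^\opp)^\opp=N, \qquad \Hol(N^\opp)=\Hol(N), \qquad N \cap N^\opp=Z(N). $$

For primes $p$, $q$ with $q \mid p-1$, the groups of order $pq$ are $C_{pq}$
and $C_p \rtimes C_q$. Both have a normal Sylow $p$-subgroup, and the second
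has trivial centre. Their automorphism groups have orders $(p-1)(q-1)$ and
$p(p-1)$ respectively.

Finally, the Schur--Zassenhaus theorem \cite[9.1.2]{Rob} says that a normal
Sylow subgroup of a finite group has a complement, and that all its complements
are conjugate. We apply it in the following form.

\begin{lemma} \label{SZ}
Let $V \rtimes T$ be a finite group, where $V$ is an abelian $p$-group and
$p \nmid |T|$. Any subgroup $G$ is conjugate under $V$ to
$(G \cap V) \rtimes D$, where $D$ is the image of $G$ in $T$.
\end{lemma}
\begin{proof}
Take a complement to $G \cap V$ in $G$. It and $D$ are both complements to $V$
in $VG=VD$, so they are conjugate by an element of $V$. This element
centralises $G \cap V$.
\end{proof}

\section{Extensions of degree $pq$: some general results} \label{general}

In this section $p$ and $q$ are any primes with $q \mid p-1$. Let $\mu$ be the
subgroup of order $q$ in $\F_p^\times$, and take $X=\F_p \times \mu$.

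Let $V$ be the space of all functions $\mu \to \F_p$. The functions
$\be_i(t)=t^i$, for $i \in \F_q$, form a basis. We view $f \in V$ as a
permutation of $X$, and define further permutations $[a,z,u]$, by
$$ f: (x,t) \mapsto (x+f(t),\,t), \qquad [a,z,u]: (x,t) \mapsto (ax,\,zt^u), $$
where $a \in \F_p^\times$, $z \in \mu$, $u \in \F_q^\times$. The $[a,z,u]$ form
a group $T \cong \F_p^\times \times \Hol(\mu)$ of order prime to $p$, which
normalises $V$. We abbreviate $[a,z,1]$ to $[a,z]$. Writing $d \cdot f$ for
$dfd^{-1}$, we have
\begin{equation} \label{eigen}
 [a,z] \cdot \be_i = az^{-i}\, \be_i .
\end{equation}
We need the following subgroups of $T$, where $k \in \F_q$:
$$ U=\{[a,1,u]\}, \qquad R=\{[a,z]\}, \qquad Q_k=\{[z^k,z] : z \in \mu\}. $$
The groups $U$ and $R$ are abelian, and $T=Q_0 \rtimes U$. The $Q_k$ are
exactly the subgroups of $R$ which project isomorphically onto $\mu$. Lastly,
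put
$$ P=\langle \be_0 \rangle, \qquad V_k=\langle \be_0, \be_k \rangle,
   \qquad N_k=P \rtimes Q_k. $$
Each $N_k$ is regular on $X$, and it is cyclic if and only if $k=0$. Thus every
regular subgroup of $\Perm(X)$ is conjugate to $N_0$ or $N_1$.

\begin{lemma} \label{hol}
We have $\Hol(N_0)=P \rtimes T$, and $\Hol(N_k)=V_k \rtimes R$ for $k \neq 0$.
\end{lemma}
\begin{proof}
The group $T$ normalises $P$ and $Q_0$, the group $R$ normalises $P$ and $Q_k$,
and $\be_k$ centralises $N_k$ by (\ref{eigen}). So each right-hand side lies in
the corresponding holomorph. Its order, $pq(p-1)(q-1)$ or $p^2q(p-1)$, is that
of the holomorph.
\end{proof}

\begin{lemma} \label{lines}
Let $N$ be a non-abelian regular subgroup of $\Perm(X)$, and $G$ a transitive
subgroup of $\Hol(N)$. Then $G$ normalises exactly two subgroups of order $p$
in $\Hol(N)$, namely the Sylow $p$-subgroups of $N$ and $N^\opp$.
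\end{lemma}
\begin{proof}
We may take $N=N_1$, so the subgroups of order $p$ are the lines in $V_1$. By
transitivity, the image of $G$ in $R$ contains some $[a,z]$ with $z \neq 1$.
Its eigenvalues $a$, $a/z$ on $V_1$ are distinct, so the only invariant lines
are $\langle \be_0 \rangle \subseteq N_1$ and
$\langle \be_1 \rangle \subseteq N_1^\opp$.
\end{proof}

These two lines are interchanged by the involution
$\iota:(x,t) \mapsto (x/t,1/t)$ of $X$. Indeed, substitution gives
\begin{equation} \label{iota}
 \iota\, \be_i\, \iota=\be_{1-i}, \qquad \iota\,[a,z]\,\iota=[a/z,1/z],
 \qquad \iota\, Q_j\, \iota = Q_{1-j}.
\end{equation}

\begin{proposition} \label{standard}
Up to conjugacy in $\Perm(X)$, the transitive groups which normalise a regular
subgroup are the groups $G=W \rtimes D$, where $D$ is transitive on $\mu$ and
$$ \text{\rm (I)} \quad W=P, \ D \subseteq T, \qquad \text{or} \qquad
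   \text{\rm (II)} \quad W=V_1, \ D \subseteq R. $$
\end{proposition}
\begin{proof}
These groups are transitive, and normalise $N_0$ or $N_1$. Conversely, let $G$
be a transitive subgroup of $P \rtimes T$ or of $V_1 \rtimes R$. By Lemma
\ref{SZ} we may assume that $G=W \rtimes D$ with $W=G \cap V$. Transitivity
forces $W \neq 0$ and makes $D$ transitive on $\mu$. In the first case $W=P$.
In the second, Lemma \ref{lines} shows that $W$ is $V_1$, $P$ or
$\langle \be_1 \rangle$, and conjugation by $\iota$ reduces the last
possibility to $W=P$.
\end{proof}

We call the groups in (I) and (II) {\em standard}. Each has $P$ as a normal
subgroup.

\begin{lemma} \label{D}
If $D \subseteq T$ is transitive on $\mu$, then its image in $\Hol(\mu)$
contains the group $\mu$ of translations, and either
\begin{itemize}
\item[(a)] $D=Q_0 \rtimes A$ for a subgroup $A$ of $U$; or
\item[(b)] $D=\{[a,\chi(a)] : a \in B\}$ for a subgroup $B$ of $\F_p^\times$
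and a surjective homomorphism $\chi:B \to \mu$.
\end{itemize}
\end{lemma}
\begin{proof}
The image has order divisible by $q$, and $\mu$ is the only subgroup of order
$q$ in $\Hol(\mu)$. If $Q_0 \subseteq D$, we have (a). Otherwise
$D \cap Q_0=1$, so $D$ embeds in $T/Q_0$ and is abelian. Its image in
$\Hol(\mu)$ then centralises $\mu$, so $D \subseteq R$. As $D \cap Q_0=1$, the
map $[a,z] \mapsto a$ is injective on $D$, giving (b).
\end{proof}

We now fix a standard group and look for the regular groups which it
normalises.

\begin{lemma} \label{shape}
Let $G$ be standard, and let $N$ be a regular subgroup which contains $P$ and
is normalised by $G$. Then $N=fN_kf^{-1}$ for a unique $k \in \F_q$ and some
$f \in V$, unique modulo $V_k$.
\end{lemma}
\begin{proof}
Each $\eta \in N$ normalises $P$, say $\eta \be_0 \eta^{-1}=a\be_0$. Writing
$\eta(0,t)=(h(t),\pi(t))$, we therefore have
$$ \eta(x,t)=(ax+h(t),\,\pi(t)). $$
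The permutations $\pi$ form a transitive quotient of $N/P$, hence a subgroup of
order $q$ in $\Perm(\mu)$. This subgroup is normalised by the image of $G$, and
so by $\mu$. Since $q^2 \nmid q!$, it must equal $\mu$. Thus
$N \subseteq V \rtimes R$, with $N \cap V=P$, and the image of $N$ in $R$ is
$Q_k$ for a unique $k$. Lemma \ref{SZ} gives $N=fN_kf^{-1}$, and $f$ is unique
modulo $V \cap \Hol(N_k)=V_k$.
\end{proof}

\begin{theorem} \label{count}
Let $G=W \rtimes D$ be standard. For $k \in \F_q$, put
$$ n_k=\begin{cases}
 0 & \text{if } G \not\subseteq \Hol(N_k), \\
 p & \text{if } G \subseteq \Hol(N_k) \text{ and } D=Q_j
     \text{ with } j \notin \{0,k\}, \\
 1 & \text{otherwise.} \end{cases} $$
An extension with group $G$ has exactly $n_0$ Hopf-Galois structures of cyclic
type and $2(n_1+\cdots+n_{q-1})$ of non-abelian type.
\end{theorem}
\begin{proof}
Let $N$ be a regular subgroup normalised by $G$, so that $P \subseteq \Hol(N)$.
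If $N$ is cyclic, then $\Hol(N)$ has only one subgroup of order $p$, and so
$P \subseteq N$. The non-abelian $N$ fall into pairs $\{N,N^\opp\}$, and by
Lemma \ref{lines} exactly one member of each pair contains $P$. In view of
Theorem \ref{GP} and Lemma \ref{shape}, it suffices to show that $G$ normalises
$fN_kf^{-1}$ for exactly $n_k$ cosets $f+V_k$.

The condition on $f$ is that $f^{-1}Gf \subseteq \Hol(N_k)$. For $w \in W$ and
$d \in D$ we have
$$ f^{-1}(wd)f=(w+d \cdot f-f)\,d. $$
By Lemma \ref{hol}, the condition therefore holds if and only if
$G \subseteq \Hol(N_k)$ and $f+V_k$ is a fixed vector for $D$ in $V/V_k$.

Now $V/V_k$ has as basis the $\be_i$ with $i \notin \{0,k\}$, and
$[z^j,z] \in Q_j$ multiplies $\be_i$ by $z^{j-i}$. So $Q_j$ fixes $p$ vectors
if $j \notin \{0,k\}$, and only the zero vector otherwise. If $D$ is none of
the $Q_j$, then by Lemma \ref{D} it contains either $Q_0$ or a scalar $[a,1]$
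with $a \neq 1$. In both cases it fixes only the zero vector.
\end{proof}

\section{Extensions of degree $pq$ with $p=2q+1$}

From now on $q$ is odd and $p=2q+1$. Let $q-1=2^rs$ with $s$ odd, and let
$\sigma_0(s)$ be the number of divisors of $s$. It remains to list the standard
groups without repetition. In a semidirect product of cyclic groups, the action
is understood to be faithful.

\subsection{Cyclic case}

By Theorem \ref{count}, the standard groups realised by a structure of cyclic
type are those of form (I).

\begin{lemma} \label{isom-I}
Up to conjugacy, the groups of form {\rm (I)} are the groups $N_0 \rtimes A$
for $A \subseteq U$, together with one group $\Phi_m \cong C_p \rtimes C_m$ for
each $m$ with $q \mid m \mid p-1$. No two of these are isomorphic as abstract
groups.
\end{lemma}
\begin{proof}
Case (a) of Lemma \ref{D} gives $G=N_0 \rtimes A$. The centraliser of $P$ in
$P \rtimes T$ is $P \times \Hol(\mu)$, which has just one subgroup of order
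$q$. Hence $N_0$ is the only cyclic subgroup of order $pq$ in $G$. The abstract
group $G$ therefore determines $A$, as the set of pairs of exponents $(a,u)$ by
which its elements act on the two Sylow subgroups of $N_0$.

In case (b), conjugation by $[1,1,u]$ replaces $\chi$ by $\chi^u$. As
$\F_p^\times$ is cyclic, the conjugacy class of $G$ depends only on $m=|B|$.
Here $D$ acts faithfully on $P$, so $G \cong C_p \rtimes C_m$ has order $pm$
and has no cyclic subgroup of order $pq$.
\end{proof}

The group $U \cong \F_p^\times \times \F_q^\times$ is the direct product of
three factors $C_q$, $C_2 \times C_{2^r}$ and $C_s$ of coprime orders, so $A$
is given by choosing a subgroup of each. In the middle factor, let $\beta$
generate $C_2$ and let $\gamma_c \in C_{2^r}$ have order $2^c$. A subgroup of
this factor either contains $\beta$ or projects injectively to $C_{2^r}$, so it
is one of
$$ \langle \beta,\gamma_c \rangle, \quad \langle \gamma_c \rangle
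   \quad (0 \leq c \leq r), \qquad
   \langle \beta\gamma_c \rangle \quad (1 \leq c \leq r). $$
There are thus $2(3r+2)\sigma_0(s)$ groups $A$. Those arising from
$\langle \beta,\gamma_c \rangle$ or $\langle \gamma_c \rangle$ give the groups
$(C_p \rtimes C_m) \times (C_q \rtimes C_{2^cd})$ with $m \mid 2q$ and
$d \mid s$. Those arising from $\langle \beta\gamma_c \rangle$ give groups
$C_{pq} \rtimes C_{2^cdm}$ with $m \mid q$ and $d \mid s$. These make up the
families (A)--(F) of \cite[Tables 1--3]{BML}, while $\Phi_{2q}$ and $\Phi_q$
are (G) and (H).

\begin{theorem} \label{cyclic}
Up to isomorphism, exactly $(6r+4)\sigma_0(s)+2$ permutation groups of degree
$pq$ are realised by a Hopf-Galois structure of cyclic type: the groups
$N_0 \rtimes A$ just listed, $\Phi_q$ and $\Phi_{2q}$. The number of structures
of cyclic type is $p$ for the non-abelian regular group $\Phi_q$, and $1$ for
each of the others. All the corresponding extensions are almost classically
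Galois.
\end{theorem}
\begin{proof}
The list comes from Lemma \ref{isom-I}. In Theorem \ref{count}, we have $n_0=1$
unless $D=Q_j$ with $j \neq 0$, which is the case $\Phi_q$. Finally, $N_0$ is
normal in $N_0 \rtimes A$, while for $\Phi_q$ and $\Phi_{2q}$ we have
$Q_j \subseteq D \subseteq R$ for some $j$, so $N_j$ is a regular normal
subgroup.
\end{proof}

\subsection{Metacyclic case}

By Theorem \ref{count}, the standard groups realised by a structure of
non-abelian type are those with $D \subseteq R$.

\begin{lemma} \label{isom-II}
Two groups $V_1 \rtimes D$ and $V_1 \rtimes D'$ of form {\rm (II)} are
isomorphic, as abstract groups or as permutation groups, if and only if $D'=D$
or $D'=\iota D \iota$. Moreover, $V_1 \rtimes D$ has a regular normal subgroup
if and only if $D$ contains $Q_0$ or $Q_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lines}, $G=V_1 \rtimes D$ has exactly two normal subgroups of
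order $p$, and $[a,z]$ acts on them with exponents $a$ and $a/z$. So the
abstract group $G$ determines the set $\{(a,a/z) : [a,z] \in D\}$ up to
interchanging the coordinates. By (\ref{iota}), this interchange is the effect
of conjugating $G$ by $\iota$. This proves the first assertion.

If $Q_1 \subseteq D$ then $N_1$ is normal in $G$. Conversely, a regular normal
subgroup containing $P$ has the form $fN_kf^{-1}$ by Lemma \ref{shape}. As it
is normalised by $V_1$, we have $V_1 \subseteq V_k$, so $k=1$ and
$Q_1 \subseteq D$. Any other regular normal subgroup contains
$\langle \be_1 \rangle$, and conjugating by $\iota$ shows that one exists if
and only if $Q_0 \subseteq D$.
\end{proof}

Let $S=\{[a,z] : a, z \in \mu\} \cong C_q \times C_q$. For $D \subseteq S$,
write $\pm D$ for $D \times \langle [-1,1] \rangle$. Since $p-1=2q$, we have
$R=\pm S$. The subgroups of $R$ transitive on $\mu$ are therefore
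\begin{equation} \label{list}
  Q_j, \quad \pm Q_j \quad (j \in \F_q), \qquad S, \qquad \pm S.
\end{equation}

\begin{table}[ht]
\centerline{\small
\begin{tabular}{|c|c|c|c|c|c|} \hline
 $W$ & $D$ & Order & Structure & Cyclic type & Non-abelian type \\ \hline
 $P$ & $Q_0$ & $pq$ & $C_{pq}$ & $1$ & $2(q-1)$ \\
 & $Q_1$ & $pq$ & $C_p \rtimes C_q$ & $p$ & $2p(q-2)+2$ \\
 & $\pm Q_0$ & $2pq$ & $(C_p \rtimes C_2) \times C_q$ & $1$ & $2(q-1)$ \\
 & $\pm Q_1$ & $2pq$ & $C_p \rtimes C_{2q}$ & $1$ & $2(q-1)$ \\
 & $S$ & $pq^2$ & $(C_p \rtimes C_q) \times C_q$ & $1$ & $2(q-1)$ \\
 & $\pm S$ & $2pq^2$ & $(C_p \rtimes C_{2q}) \times C_q$ & $1$ & $2(q-1)$
   \\ \hline
 $V_1$ & $Q_1$ & $p^2q$ & $C_p \times (C_p \rtimes C_q)$ & $0$ & $2$ \\
 & $\pm Q_1$ & $2p^2q$ & $(C_p \times (C_p \rtimes C_q)) \rtimes C_2$
   & $0$ & $2$ \\
 & $S$ & $p^2q^2$ & $\F_p^2 \rtimes (C_q \times C_q)$ & $0$ & $2$ \\
 & $\pm S$ & $2p^2q^2$ & $\Hol(N_1)$ & $0$ & $2$ \\ \hline
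 $V_1$ & $Q_j$ & $p^2q$ & $\F_p^2 \rtimes C_q$ & $0$ & $2p$ \\
 & $\pm Q_j$ & $2p^2q$ & $\F_p^2 \rtimes C_{2q}$ & $0$ & $2$ \\ \hline
\end{tabular}
}
\vskip3mm
\caption{Numbers of Hopf-Galois structures for $G=W \rtimes D$ with
$D \subseteq R$. In the last two rows $2 \leq j \leq \frac{1}{2}(q+1)$; the
parameter $u$ of \cite{BML} is $j-1$.}
\label{main-table}
\end{table}

\begin{theorem} \label{metacyclic}
Up to isomorphism, exactly $q+9$ permutation groups of degree $pq$ are realised
by a Hopf-Galois structure of non-abelian type. These groups and their numbers
of structures are given in Table \ref{main-table}, and no two of them are
isomorphic as abstract groups. The corresponding extensions are almost
classically Galois for the first ten groups, but not for the $q-1$ groups in
the last two rows.
\end{theorem}
\begin{proof}
We run through (\ref{list}), first with $W=P$. The groups $Q_j$ and $\pm Q_j$
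with $j \neq 0$ give $\Phi_q$ and $\Phi_{2q}$, so by Lemma \ref{isom-I} we get
the six distinct groups at the top of the table. Each lies in every
$\Hol(N_k)$. If $D=Q_1$, Theorem \ref{count} gives $n_1=1$ and $n_k=p$ for
$k \neq 1$. For the other five groups it gives $n_k=1$ for all $k$.

Now take $W=V_1$. By Lemma \ref{isom-II} and (\ref{iota}), the only
isomorphisms come from replacing $j$ by $1-j$, so we may take
$1 \leq j \leq \frac{1}{2}(q+1)$. Together with $S$ and $\pm S$, this yields
$q+3$ groups. They lie in $\Hol(N_k)$ only for $k=1$. We have $n_1=p$ if
$D=Q_j$ with $j \notin \{0,1\}$, and $n_1=1$ otherwise.

The last assertion follows from Theorem \ref{cyclic} and Lemma \ref{isom-II}.
\end{proof}

\begin{remark} \label{correction}
For $G=C_p \times (C_p \rtimes C_q)$, the number given in \cite[Table 5]{BML}
is $2p$. It rests on the case $u=0$ of \cite[Proposition 4.12]{BML}, according
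to which $p^2(p-1)$ automorphisms of $G$ preserve a point stabiliser. This
cannot hold: both direct factors of $G$ are characteristic, so
$|\Aut(G)|=p(p-1)^2$. An automorphism preserves the stabiliser
$\langle \be_0-\be_1 \rangle$ precisely when it multiplies $\be_0$ and $\be_1$
by the same scalar, and there are $p(p-1)$ such automorphisms. With this value,
the method of \cite{BML} also gives $2$ structures.
\end{remark}

\subsection{Comparing the two types}

Since both types were counted on the same standard groups, the comparison is
already contained in Table \ref{main-table}.

\begin{theorem} \label{both}
Exactly six permutation groups of degree $pq$ are realised by Hopf-Galois
structures of both types. They appear, with the number of structures of each
type, in the first six rows of Table \ref{main-table}. The corresponding
extensions are all almost classically Galois. \qed
\end{theorem}

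\section{Concluding Comments}

Section \ref{general} and Lemmas \ref{isom-I} and \ref{isom-II} use only that
$q \mid p-1$. For any such primes, the classification therefore amounts to
listing subgroups of the abelian groups $U$ and $R$. For instance, every
$\Phi_m$ with $m>q$ has exactly one structure of cyclic type. The value
recorded in \cite{Dar} is $q^{c-1}$, where $q^c$ is the $q$-part of $m$. The
difference arises because the subgroups denoted there by $J_{t,c}$ depend only
on $t$ modulo $q$, so that there are $q-1$ of them rather than $q^{c-1}(q-1)$.

Independently of the classification, \cite[Theorem 3.3]{BML} shows that a group
of squarefree degree realised by a Hopf-Galois structure has derived length at
most $4$. Standard facts about soluble groups give the bound $2$. If $N$ has
squarefree order, it is soluble, and its Fitting subgroup $C$ is cyclic and
self-centralising. Thus $N/C$ embeds in the abelian group $\Aut(C)$, compatibly
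with the action of $\Aut(N)$, and so $\Aut(N)$ acts trivially on $N/C$. Hence
$(\eta,\alpha) \mapsto (\eta C,\alpha|_C)$ is a homomorphism from $\Hol(N)$ to
an abelian group. Its kernel is $C \times Y$, where $Y$ consists of the
automorphisms trivial on $C$. The group $Y$ is abelian, since sending $\alpha$
to $\eta \mapsto \alpha(\eta)\eta^{-1}$ embeds it in the group of functions
$N \to C$. So $\Hol(N)$ and all its subgroups are metabelian.

\end{document}
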